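\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\var}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large About a nonlinear criterion for the appearance of patterns in reaction-diffusion\\ and cross diffusion systems, with an application to predator-prey models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider reaction-diffusion and cross diffusion systems whose homogeneous equilibrium has no stationary Turing instability, and we ask whether they have a nonconstant steady state in some domain. Such states are excluded when there is a monotone vector field whose scalar product with the reaction term is negative. We prove a converse, for any number of species. Apart from a nowhere dense borderline, and under a mild nondegeneracy condition, either a polynomial field of this kind exists, or the system has a nonconstant steady state in a smooth domain, which is planar for two species. Whenever there is no such field, a uniformly small change of the reaction term produces a stable nonconstant steady state. We also find the exact threshold for patterns in the Holling-type II model with searching and handling predators. This model has stable patterns in a range where the homogeneous equilibrium is linearly stable in every domain.
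\end{abstract}

\section{Introduction}
\subsection{General presentation}

Saturating functional responses can be derived by dividing predators into a searching class and a handling class. Conforto, Desvillettes and Soresina \cite{CDS} showed that, when both classes diffuse and the exchange between them is fast, the densities $N$ of prey and $P$ of predators satisfy
\begin{equation}\label{pp}
\begin{aligned}
\pa_tN-d_1\Delta N&=r_0(1-N/\kappa)N-\gamma p_h,\\
\pa_tP-\Delta(d_2p_s+d_3p_h)&=\Gamma p_h-\mu P,
\end{aligned}
\qquad\text{where}\quad p_s+p_h=P,\quad \gamma p_h=\frac{\alpha Np_s}{1+\xi p_s}.
\end{equation}
All parameters are positive, except $\xi\ge0$. The response is of Holling-type II if $\xi=0$, and close to that of Beddington-DeAngelis if $\xi>0$. The diffusion is linear if $d_2=d_3$, while biology suggests $d_3<d_2$. For $\xi=0$ and $d_2=d_3$, one gets the diffusive Rosenzweig-MacArthur model. The convergence result of \cite{CDS} was improved in \cite{STT}, and the regularity theory of related systems in \cite{BDD}.

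The second question studied in \cite{CDS} is whether \eqref{pp} produces patterns. By linearization, the authors found that cross diffusion reduces the Turing region when $\xi>0$, and they expected no pattern when $\xi=0$ and $d_3\le d_2$. This analysis has since been extended to other fast-reaction models \cite{DS,BS}, and conditions for linear instability are known for any number of species \cite{VC}. Linearization, however, gives no information on steady states far from the homogeneous one.

The usual way of excluding such states is to multiply the equations by well chosen functions of the unknowns and to integrate by parts. Convex Lyapunov functions \cite{Hsu} and many energy estimates \cite{LN} work in this way. When no suitable multiplier is found, nothing follows. For the Rosenzweig-MacArthur model, for instance, the known multiplier covers only a part of the range in which the equilibrium is linearly stable \cite{YWS,PS}.

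We show in this paper that the multiplier method is complete: if it fails, and the failure is not borderline, there is a pattern in some domain. We know of no earlier converse of this kind for general systems.

Two classical ideas enter the proof. The first is that a domain made of chambers and thin channels behaves like a network of patches. It was used by Matano \cite{Ma} and Matano and Mimura \cite{MM} to build stable patterns for scalar and competitive equations, and developed in \cite{HV,MJ}. The second comes from statics, where systems of cables under tension are dual to monotone maps \cite{RW,CW,BMMS}. The link between them is that an equilibrium of a network of patches is a system of cables drawn in the space of densities, loaded by the reaction term. The main difficulty is to pass from the resulting finite-dimensional alternatives, which carry no uniform bound, to a single smooth multiplier.

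\subsection{Rigorous results on the existence of patterns}

We consider, in a smooth bounded connected open set $\Omega\subset\R^d$, the system
\begin{equation}\label{sys}
\pa_t\Psi(W)=\Delta W+f(W)\quad\text{in }\Omega,\qquad \hat n\cdot\nabla W=0\quad\text{on }\pa\Omega .
\end{equation}
The unknown takes its values in an open convex set $\cO\subset\R^n$, with $n\ge2$. The maps $\Psi$ and $f$ are smooth, and $B:=\Psi'$ is lower triangular with positive diagonal. A system $\pa_tU=D\Delta U+F(U)$ with $D$ diagonal and positive has this form, with $B=D^{-1}$ and $f=D^{-1}F$. So does \eqref{pp}, see Subsection \ref{s41}.

A \emph{pattern} of $f$ is a nonconstant classical steady state of \eqref{sys} in some such $\Omega$. It is \emph{stable} if all eigenvalues of $B(W)^{-1}(\Delta+f'(W))$ have negative real part. This implies local exponential stability \cite{Dr}.

We place a homogeneous equilibrium at the origin, and assume that no spatial mode is neutral there:
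\begin{equation}\label{H1}
f(0)=0,\qquad J:=f'(0)\ \text{ has no eigenvalue in }[0,\infty).
\end{equation}
This is the case in which Turing's analysis \cite{Tu} predicts no stationary pattern, whatever the domain. In one of the statements we also use the following nondegeneracy condition:
\begin{equation}\label{H2}
\begin{gathered}
\text{if $L$ is a linear subspace with $0<\dim L<n$, there is no}\\
\text{nonempty relatively open subset of $L\cap\cO$ which $f$ maps into $L$.}
\end{gathered}
\end{equation}

Let $K\subset\cO$ be compact and convex, with $0$ in its interior. A \emph{multiplier for $f$ on $K$} is a polynomial map $A:\R^n\to\R^n$ with $A(0)=0$ such that, for some $c>0$,
\begin{equation}\label{mult}
A'(w)\zeta\cdot\zeta\ge c|\zeta|^2,\qquad A(w)\cdot f(w)\le-c|w|^2\qquad(w\in K,\ \zeta\in\R^n).
\end{equation}
It need not be a gradient. By polynomial approximation in $C^1$, a multiplier exists as soon as a $C^1$ map has these properties. We measure the distance between reaction terms by
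$$\|g-f\|:=\sup_{w\in\cO\setminus\{0\}}\frac{|g(w)-f(w)|}{|w|},$$
and we denote by $\mathcal M_K$ the set of smooth reaction terms vanishing at $0$ which have a multiplier on $K$. This set is open, so that its boundary is nowhere dense.

\begin{thm}\label{main}
Let $d\ge3$, or $d=n=2$. Assume \eqref{H1}.
\begin{enumerate}
\item[(a)] If $f\in\mathcal M_K$, there is a neighbourhood of $K$ in which no pattern takes all its values, neither for $f$ nor for any $g$ with $\|g-f\|$ small.
\item[(b)] If $f\notin\overline{\mathcal M_K}$ and \eqref{H2} holds, then $f$ has patterns with values in any given neighbourhood of $K$.
\item[(c)] If $f\notin\mathcal M_K$, then for every $\var>0$ some smooth $g$ with $\|g-f\|<\var$ has a stable pattern with values in any given neighbourhood of $K$.
\end{enumerate}
\end{thm}

Part (a) is the classical argument. By (a) and (b), unless $f\in\pa\mathcal M_K$, patterns exist if and only if there is no multiplier. By (a) and (c), with no exception, a multiplier exists if and only if the absence of patterns is robust, and if and only if the absence of stable patterns is robust.

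\subsection{Study of the predator-prey systems}

For the Holling-type II response, the alternative can be decided explicitly. We set
$$h:=\frac\gamma\alpha,\qquad H:=\frac{d_2}{d_3}\,h,\qquad N_*:=\frac{\mu h}{\Gamma-\mu}.$$
There is a coexistence equilibrium, with prey density $N_*$, when $\Gamma>\mu$ and $N_*<\kappa$. It is linearly stable for the ODEs when $N_*>(\kappa-h)/2$.

\begin{thm}\label{holl}
Consider positive solutions of \eqref{pp} with $\xi=0$, $\Gamma>\mu$ and $N_*<\kappa$, in dimension $d\ge2$.
\begin{enumerate}
\item[(a)] If $N_*\ge\kappa-H$, there is no pattern, whatever $d_1$ and $\Omega$.
\item[(b)] If $N_*<\kappa-H$, there is a pattern for every small enough $d_1$. It can be chosen stable if
\begin{equation}\label{star}
H(H-h)N_*<(N_*+h)(\kappa-H)^2,
\end{equation}
and in particular if $d_3\ge d_2$ or $N_*\ge(\kappa-h)/2$.
\item[(c)] If $d_2=d_3$ and $N_*<\kappa-h$, there is a stable pattern for arbitrary $d_1,d_2>0$, even equal, provided that $\Gamma$ and $\mu$ are small enough, their ratio being fixed.
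\end{enumerate}
\end{thm}

When $d_3\le d_2$ and $(\kappa-h)/2<N_*<\kappa-H$, the homogeneous equilibrium is linearly stable in every domain, and yet stable patterns exist. The expectation of \cite{CDS} for $\xi=0$ therefore fails. Their conclusion that cross diffusion works against patterns does survive, since the threshold $\kappa-H$ decreases with $d_3$.

For $d_2=d_3$, the equilibrium is known to be globally attracting when $N_*\ge\kappa-h$ \cite{YWS,PS}. Thm. \ref{holl} shows that this condition cannot be improved in general domains. The steady states which bifurcate from the equilibrium in \cite{YWS} do so where it is already unstable. Ours rely on the bistability of the prey equation, like the layered solutions of \cite{MTH,NF}.

Thm. \ref{main} is proved in Sections \ref{s2} and \ref{s3}, and Thm. \ref{holl} in Section \ref{s4}.

\section{Construction of multipliers}\label{s2}

A map $a$ defined on a subset of $\R^n$ is \emph{monotone} if $(a(w)-a(w'))\cdot(w-w')\ge0$. It is \emph{strongly monotone} if this product is at least $c|w-w'|^2$ for some $c>0$. A continuous strongly monotone map on $\R^n$ is a bijection, with a Lipschitz monotone inverse \cite{Mi}. We denote by $C$ various positive constants.

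Let $\var\ge0$. We say that a nonempty finite set $E\subset\cO\setminus\{0\}$ is \emph{$\var$-blocking} if $a\equiv0$ is the only monotone map $a:E\cup\{0\}\to\R^n$ such that
\begin{equation}\label{block}
a(0)=0,\qquad a(w)\cdot f(w)+\var|w|\,|a(w)|\le0\quad(w\in E).
\end{equation}
We fix a bounded open convex set $V$ with $K\subset V$ and $\overline V\subset\cO$, and assume \eqref{H1}. The theorem rests on two statements.

\begin{prop}\label{p1}
Suppose that $V$ contains no $\var$-blocking set. If $\var>0$, then $f\in\mathcal M_K$. If $\var=0$ and \eqref{H2} holds, then $f\in\overline{\mathcal M_K}$.
\end{prop}

\begin{prop}\label{p2}
Let $d\ge3$ or $d=n=2$, and suppose that $V$ contains an $\var$-blocking set. If $\var=0$, then $f$ has a pattern with values in $V$. If $\var>0$, then some smooth $g$ with $\|g-f\|<2\var$ has a stable pattern with values in $V$.
\end{prop}

\noindent{\bf Proof of Thm. \ref{main}.}
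Since $|A(w)|\le C|w|$ on $K$, the inequalities \eqref{mult} remain true, with $c/2$, in a neighbourhood of $K$ and for $g$ close to $f$. A steady state with values in this neighbourhood satisfies
\begin{equation}\label{ibp}
0\le\int_\Omega\sum_{k=1}^dA'(W)\pa_kW\cdot\pa_kW=\int_\Omega A(W)\cdot g(W)\le-\frac c2\int_\Omega|W|^2 .
\end{equation}
This proves (a). Parts (b) and (c) follow from the two propositions, since $V$ can be chosen inside any neighbourhood of $K$. \qed

\medskip
The rest of this section is the proof of Prop. \ref{p1}, whose assumptions are now in force.

\subsection{Multipliers near the equilibrium and on finite sets}

By \eqref{H1}, the matrix $-J$ has a real square root $S$ whose eigenvalues have positive real part. By Lyapunov's theorem, there is a symmetric matrix $\Pi$ with $\Pi y\cdot Sy>0$ for $y\ne0$. Then $M:=\Pi S$ satisfies
$$My\cdot y>0,\qquad My\cdot Jy=-\Pi(Sy)\cdot S(Sy)<0\qquad(y\ne0).$$
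We set $Q:=M^{-1}$. There are $c_0,\rho>0$ such that $\{|w|\le3\rho\}\subset K$ and
\begin{equation}\label{Q}
b\cdot Qb\ge c_0|b|^2,\qquad b\cdot f'(w)Qb\le-c_0|b|^2\qquad(b\in\R^n,\ |w|\le3\rho).
\end{equation}

\begin{lem}\label{finite}
For every finite $E\subset V\setminus\{0\}$ and every $s>0$, there is a Lipschitz strongly monotone map $A:\R^n\to\R^n$ with $A(0)=0$ and $A\cdot f+\var|w||A|<s|A|$ on $E$.
\end{lem}

\begin{proof}
We use an induction on the number of points, starting with the identity map for $E=\emptyset$. Since $E$ is not blocking, there is a nonzero monotone $a$ satisfying \eqref{block}. Let $A_1$ be given by the induction for the smaller set $\{w\in E:a(w)=0\}$. For small $t>0$, the map $\tilde a:=a+tA_1$ satisfies the required inequality on $E$, and it is strongly monotone on $E\cup\{0\}$.

For small $\tau>0$, the map $\mathrm{id}-\tau\tilde a$ is then a strict contraction on this finite set. By Kirszbraun's theorem \cite{Ki}, it extends to $T:\R^n\to\R^n$ with the same Lipschitz constant. We take $A:=(\mathrm{id}-T)/\tau$.
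\end{proof}

\subsection{Passage to the limit}

We choose increasing finite sets $E_j\subset V\setminus\{0\}$ whose union is dense in $V$, and we call $A_j$ the map given by Lemma \ref{finite} for $E_j$ and $s=1/j$. These maps may have unrelated orders of magnitude in different parts of $V$. We therefore use all their multiples, after a regularization of Yosida type which is adapted to $M$. For $\lambda>0$, let
$$Y_{j,\lambda}:=\big((\lambda A_j)^{-1}+Q\big)^{-1},\qquad\text{that is,}\qquad b=Y_{j,\lambda}(x)\iff b=\lambda A_j(x-Qb).$$
These maps are monotone, vanish at $0$, and have Lipschitz constant at most $1/c_0$. They depend continuously on $\lambda$. They tend locally uniformly to $0$ when $\lambda\to0$, and to $M$ when $\lambda\to\infty$.

They are also ordered. If $\lambda<\lambda'$, $b=Y_{j,\lambda}(x)$ and $b'=Y_{j,\lambda'}(x)$, the monotonicity of $A_j$ gives $(b/\lambda-b'/\lambda')\cdot Q(b'-b)\ge0$. Hence $(1/\lambda-1/\lambda')\,b\cdot Q(b'-b)\ge0$, and
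\begin{equation}\label{order}
Y_{j,\lambda}(x)\cdot QY_{j,\lambda'}(x)\ge c_0|Y_{j,\lambda}(x)|^2\qquad(\lambda\le\lambda').
\end{equation}

We call \emph{limit map} any locally uniform limit $Y$ of $Y_{j,\lambda_j}$ along a subsequence, the $\lambda_j>0$ being arbitrary. We associate to it the set
$$\cG:=\{(x-QY(x),Y(x)):x\in\R^n\}.$$
Each point of $\cG$ is a limit of points of the graphs of $\lambda_jA_j$, and each cluster point of such a sequence lies in $\cG$. In particular $\cG$ is a monotone relation containing $(0,0)$. We denote by $D$ its projection on the first factor.

\begin{lem}\label{limit}
For every limit map,
\begin{equation}\label{I}
b\cdot f(w)+\var|w||b|\le0\qquad\text{for all }(w,b)\in\cG\text{ with }w\in V.
\end{equation}
\end{lem}

\begin{proof}
This is clear if $D=\{0\}$.

\emph{Suppose that $D$ spans $\R^n$.} Take $(y_i,b_i)\in\cG$, $0\le i\le n$, with $y_0,\dots,y_n$ affinely independent, and let $\bar y$ be their barycentre. Fix $(w,b)\in\cG$ with $w\in V$, and a unit vector $e$ with $b\cdot e=|b|$. Set $\tilde f(x):=f(x)+\var|x|e$. For $\tau>0$ and small $t>0$, the contraction principle gives $x\in V$ such that
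\begin{equation}\label{euler}
x-w=t\big(\tilde f(x)+\tau(\bar y-x)\big),
\end{equation}
and $x\to w$ when $t\to0$. Take $x_j\in E_j$ tending to $x$. The vectors $a_j:=\lambda_jA_j(x_j)$ satisfy $a_j\cdot\tilde f(x_j)\le|a_j|/j$.

If they were unbounded, a subsequence of $a_j/|a_j|$ would tend to a unit vector $\theta$ with $\theta\cdot\tilde f(x)\le0$ and, by monotonicity, $\theta\cdot(x-y)\ge0$ for all $y\in D$. The affine independence gives $\theta\cdot(x-\bar y)>0$. Then \eqref{euler} gives $\theta\cdot(x-w)<0$, which is impossible since $w\in D$.

Thus $(a_j)$ has a cluster point $a$, with $(x,a)\in\cG$ and $a\cdot\tilde f(x)\le0$. By monotonicity and \eqref{euler},
$$b\cdot(x-w)\le a\cdot(x-w)\le t\tau\,a\cdot(\bar y-x)\le\frac{t\tau}{n+1}\sum_ib_i\cdot(y_i-x)\le Ct\tau .$$
We divide by $t$, let $t\to0$ and then $\tau\to0$. This gives $b\cdot\tilde f(w)\le0$, which is \eqref{I}.

\emph{No other case occurs.} Suppose that, for some limit map, $D$ spans a subspace $L$ with $0<\dim L<n$. We choose this limit map so that $\dim L$ is maximal. Let $R>1$ be such that $|w+Qe|\le R$ for $w\in V$ and $|e|\le1$. The quantity
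$$\max_{|x|\le R}\dist\big(x-QY_{j,\lambda}(x),L\big)$$
tends to $R$ when $\lambda\to0$. At $\lambda=\lambda_j$ it tends to $0$ when $j\to\infty$. Given $\omega\in(0,1)$, it is therefore equal to $\omega$ at some $\lambda_j'<\lambda_j$, for large $j$. A subsequence of $Y_{j,\lambda'_j}$ gives a limit map $Y_\omega$, with sets $\cG_\omega$ and $D_\omega$, and $D_\omega\not\subset L$.

The ratio $\lambda'_j/\lambda_j$ tends to $0$, for otherwise we would have $D_\omega=D$. Hence $(y,0)\in\cG_\omega$ for all $y\in D$. By the maximality of $\dim L$, the set $D_\omega$ spans $\R^n$, and \eqref{I} holds for $\cG_\omega$.

Let $w\in V\cap\operatorname{conv}D$, and let $e$ be a unit vector orthogonal to $L$. Put
$$b:=Y_\omega(w+Qe),\qquad z:=w+Q(e-b),$$
so that $(z,b)\in\cG_\omega$ and $\dist(z,L)\le\omega$. We have $b\cdot(z-y)\ge0$ for all $y\in D$, so that $b\cdot(z-w)\ge0$. Therefore
$$c_0|e-b|^2\le(e-b)\cdot(z-w)\le e\cdot(z-w)\le\omega .$$
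When $\omega\to0$, we get $(z,b)\to(w,e)$, and \eqref{I} gives $e\cdot f(w)+\var|w|\le0$. The same holds for $-e$. Since $V\cap\operatorname{conv}D$ has nonempty interior in $L$, this is absurd if $\var>0$, and contradicts \eqref{H2} if $\var=0$.
\end{proof}

\subsection{A separation argument}

\begin{lem}\label{sep}
Let $g$ be Lipschitz on $K$ and equal to $f$ near $0$. Suppose that for every compact $Z\subset K$ with $Z\not\subset\{0\}$, there is a Lipschitz monotone map $Y$ on $\R^n$ with $Y(0)=0$, such that $Y\cdot g\le0$ on $Z$ and $Y\cdot g<0$ at some point of $Z$. Then $g$ has a multiplier on $K$.
\end{lem}

\begin{proof}
Let $\hat K$ be the closure of $\{(w,w/|w|):w\in K\setminus\{0\}\}$, and let $\mathcal C$ be the convex cone of $C^1$ monotone maps on $\R^n$ which vanish at $0$. For $A\in\mathcal C$, the function $\phi_A:=A(w)\cdot g(w)/|w|^2$ extends continuously to $\hat K$, with value $A'(0)\theta\cdot J\theta$ at $(0,\theta)$. If some $\phi_A$ is negative on $\hat K$, adding a small multiple of the identity to $A$ gives \eqref{mult} for $g$. Otherwise, the Hahn-Banach theorem provides a probability measure $\nu$ on $\hat K$ such that
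\begin{equation}\label{HB}
\int\phi_A\,d\nu\ge0\qquad\text{for all }A\in\mathcal C .
\end{equation}

Let $A_1$ be the inverse of the map $b\mapsto Qb+(|b|-1)_+^2\,b$. It belongs to $\mathcal C$, is Lipschitz, equals $M$ near $0$, and is $o(|w|)$ at infinity. For $A=sA_1(\cdot/s)$, the functions $\phi_A$ are uniformly bounded. When $s\to0$, they tend to $0$ at the points where $w\ne0$, and they are equal to $M\theta\cdot J\theta<0$ at $(0,\theta)$. By \eqref{HB}, the set $\{w=0\}$ has $\nu$-measure zero.

Let $Z$ be the support of the projection of $\nu$ on $K$, and let $Y$ be given by the assumption. Then $\int\phi_Y\,d\nu<0$. We mollify $Y$ and subtract the value at $0$. This gives elements of $\mathcal C$ which converge pointwise to $Y$, with bounded Lipschitz constants. By dominated convergence, this contradicts \eqref{HB}.
\end{proof}

\noindent{\bf Proof of Prop. \ref{p1}.}
Let $C_0:=|Q|\sup_V|f'|$. Take $\eta>0$ so small that $|Q|\eta<\min(\rho,\dist(K,\pa V))$, and that $\eta<|Mx|$ for $|x|\ge2\rho$. Let $Y$ be a limit map and $x\in K$, and suppose that $b:=Y(x)$ satisfies $|b|\le\eta$. Then $w:=x-Qb$ lies in $V$. Writing $b\cdot f(x)=b\cdot f(w)+b\cdot(f(x)-f(w))$, we get from \eqref{I} and \eqref{Q}
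\begin{equation}\label{two}
b\cdot f(x)\le
\begin{cases}
-c_0|b|^2&\text{if }|x|\le2\rho,\\
-\var\rho|b|+C_0|b|^2&\text{if }|x|\ge2\rho.
\end{cases}
\end{equation}
Moreover, let $Z\subset K$ be compact with $Z\not\subset\{0\}$. For every small enough $\eta'>0$, we can choose $\lambda_j$ such that $\max_Z|Y_{j,\lambda_j}|=\eta'$. This gives a limit map $Y$ with $\max_Z|Y|=\eta'$.

\emph{The case $\var>0$.} We take $\eta'<\min(\eta,\var\rho/C_0)$. By \eqref{two}, $Y\cdot f<0$ at all points of $Z$ where $Y\ne0$. Lemma \ref{sep} applies with $g=f$.

\emph{The case $\var=0$.} We cover $K':=K\cap\{|x|\ge2\rho\}$ by finitely many open balls $\beta_i\subset V$, with centres $x_i\in K'$ and radii at most $\min(\rho,c_0\eta/2)$. We choose $\lambda^i_j$ such that $|Y_{j,\lambda^i_j}(x_i)|=\eta$. Along a common subsequence, to which we restrict from now on, these maps tend to limit maps $Y^i$, and $\eta/2\le|Y^i|\le3\eta/2$ on $\beta_i$. Take smooth functions $\chi_i\ge0$ supported in $\beta_i$, whose sum is at most $1$ and equals $1$ on $K'$. We set
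$$g:=f-\frac{2C_0}{c_0}\sum_i\chi_i\,QY^i .$$
Then $g=f$ near $0$, and $\|g-f\|\le C\eta$ with $C$ independent of $\eta$.

Given $Z$, we take $Y$ as above with $\eta'<\min(\eta,c_0\eta/(2|Q|))$. Let $x\in Z\cap\beta_i$ and $b=Y(x)$. If $\lambda^i_j\le\lambda_j$ for infinitely many $j$, then \eqref{order} gives $|Y^i(x)|\le|Q|\eta'/c_0<\eta/2$, which is false. Hence $\lambda_j<\lambda_j^i$ for large $j$, and \eqref{order} gives $b\cdot QY^i(x)\ge c_0|b|^2$. Together with \eqref{two}, this shows that
$$Y\cdot g\le-\min(c_0,C_0)\,|Y|^2\qquad\text{on }Z .$$
By Lemma \ref{sep}, $g$ has a multiplier on $K$. So do its close smooth approximations which are equal to $f$ near $0$. Since $\eta$ is arbitrarily small, $f\in\overline{\mathcal M_K}$. \qed

\section{Construction of patterns}\label{s3}

A \emph{network} is a finite connected graph, with masses $m_i>0$ at the vertices and conductances $c_{ij}=c_{ji}>0$ on the edges. We put $c_{ij}=0$ for the other pairs, and consider the ODEs
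\begin{equation}\label{net}
m_i\frac{d}{dt}\Psi(w_i)=\cR_i(m,c,w):=m_if(w_i)+\sum_jc_{ij}(w_j-w_i).
\end{equation}
An equilibrium is \emph{regular} if the differential of $\cR$ with respect to all the variables $(m,c,w)$ is onto. It is \emph{stable} if all eigenvalues of the linearization of \eqref{net} have negative real part. A nondegenerate equilibrium, and in particular a stable one, is regular.

We shall use the following remark. Since $B$ is triangular with positive diagonal, on each compact subset of $\cO$ there is a diagonal scalar product $\langle\cdot,\cdot\rangle$ for which all the matrices $B(w)$ have a positive definite symmetric part.

\subsection{From networks to domains}

The next lemma is a variant of the reductions of \cite{HV,MJ}. We give a proof, since it has to cover degenerate equilibria and cross diffusion. It does not use \eqref{H1}.

\begin{lem}\label{dom}
Let $d\ge3$, or let $d=2$ and the graph be planar. If \eqref{net} has a regular equilibrium whose values $w_i$ are not all equal, then $f$ has a pattern in dimension $d$, with values in any given neighbourhood of the convex hull of the $w_i$. If the equilibrium is stable, so is the pattern.
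\end{lem}

\begin{proof}
\emph{Step 1: the domains.} We draw the graph in $\R^d$ with straight edges which meet only at common ends. Multiplying all masses and conductances by a small constant does not change \eqref{net}. We can therefore surround the vertices by disjoint smooth convex chambers $\omega_i$ of volume $m_i$, which meet only the incident edges. We take their boundaries flat and perpendicular to these edges near the crossing points.

Let $\ell_{ij}$ be the length of the part of an edge which lies between its two chambers. Along it we put a circular cylinder whose section has measure $\eta^{d-1}c_{ij}\ell_{ij}$, where $\eta$ is now a new small parameter. We round off its ends with a fixed profile, scaled by its radius, and get a smooth domain $\Omega_\eta$. Each end, together with an adjacent piece of the chamber, forms a \emph{mouth}. This is a dilate of a fixed Lipschitz domain by a factor comparable to $\eta$. The rest of the cylinder is its \emph{straight part}.

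We let $(m,c)$ vary near the given values, the chambers being modified by homotheties. All estimates below are uniform in these parameters, and $o(1)$ refers to $\eta\to0$.

We set $\fa(\phi,\psi):=\eta^{1-d}\int_{\Omega_\eta}\nabla\phi\cdot\nabla\psi$ and $\fa(\phi):=\fa(\phi,\phi)$. The associated Neumann operator is $\mathcal L=-\eta^{1-d}\Delta$. It becomes $-\Delta$ after a dilation of the domain, so that it is enough to solve $\mathcal LW=f(W)$. We denote by $\bar\phi_i$ the mean of $\phi$ on $\omega_i$. For a family $\zeta=(\zeta_i)$, we denote by $I\zeta$ the continuous function which equals $\zeta_i$ on $\omega_i$ and its mouths, and is affine along each straight part.

\emph{Step 2: two estimates.} Let $r:=4d/(2d-3)$, a subcritical Sobolev exponent larger than $2$. We claim that
\begin{align}
\|\phi-I\bar\phi\|_{L^r}&\le o(1)\,\fa(\phi)^{1/2},\label{e1}\\
\Big|\fa(\phi,I\zeta)-\sum_{i<j}c_{ij}(\bar\phi_i-\bar\phi_j)\cdot(\zeta_i-\zeta_j)\Big|&\le o(1)\,|\zeta|\,\fa(\phi)^{1/2}.\label{e2}
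\end{align}
We may suppose that $\fa(\phi)=1$, that is, $\|\nabla\phi\|_{L^2}=\eta^{(d-1)/2}$. The Sobolev-Poincar\'e inequality gives $\|\phi-\bar\phi_i\|_{L^r(\omega_i)}\le C\eta^{(d-1)/2}$. The mean of $\phi$ on the part of a mouth inside $\omega_i$ thus differs from $\bar\phi_i$ by at most $C\eta^{(d-1)/2-d/r}=C\eta^{1/4}$. We then use the scaled Poincar\'e and trace inequalities in the mouth. They show that $\phi-\bar\phi_i$ is $o(1)$ in $L^r$ of the mouth, and that the mean $\phi_e$ of $\phi$ on the end section $e$ of the straight part satisfies $|\phi_e-\bar\phi_i|\le C\eta^{1/4}$.

Next we dilate the sections of a straight part by $1/\eta$. We get a cylinder of fixed size, on which the Dirichlet integral of $\phi$ is at most $1$. Hence the means on its two ends satisfy $|\phi_e-\phi_{e'}|\le C$, and $\phi-\phi_e$ is $O(\eta^{(d-1)/r})$ in $L^r$ of the straight part. This proves \eqref{e1}. The contribution of this straight part to $\fa(\phi,I\zeta)$ is $(c_{ij}+O(\eta))(\phi_e-\phi_{e'})\cdot(\zeta_i-\zeta_j)$, which proves \eqref{e2}.

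\emph{Step 3: existence.} We modify $f$ outside a compact neighbourhood of the convex hull of the $w_i$, so that it is bounded and Lipschitz on $\R^n$. Let $X:=\{\phi\in H^1(\Omega_\eta;\R^n):\bar\phi=0\}$. By \eqref{e1}, $\|\phi\|_{L^2}\le o(1)\fa(\phi)^{1/2}$ on $X$. For small $\eta$ and $(m,c,w)$ near the equilibrium, the contraction principle gives a unique $W=Iw+\phi$, with $\phi\in X$, such that
$$\fa(W,\psi)=\int f(W)\cdot\psi\qquad\text{for all }\psi\in X .$$
Taking $\psi=\phi$ and using \eqref{e2}, we find $\fa(\phi)=o(1)$. We define $\cR^\eta(m,c,w)$ by
$$\sum_i\cR_i^\eta\cdot\zeta_i=\int f(W)\cdot I\zeta-\fa(W,I\zeta)\qquad\text{for all }\zeta .$$
By \eqref{e1} and \eqref{e2}, $\cR^\eta\to\cR$ uniformly. For fixed $\eta$, the map $\cR^\eta$ is continuous. Indeed the domains are images of one another by diffeomorphisms depending continuously on $(m,c)$, and the contraction depends continuously on the parameters once pulled back.

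Since the equilibrium is regular, it lies in an affine subspace on which $\cR$ is a local diffeomorphism. By Brouwer's degree, $\cR^\eta$ has a zero, which tends to the equilibrium. For these parameters, $W$ is a weak, hence classical, solution of $\mathcal LW=f(W)$. It is not constant, since $\overline W_i=w_i$.

\emph{Step 4: the values of $W$.} By \eqref{e1}, $\|\phi\|_{L^r}^2\le C(\fa(\phi)+\|\phi\|_{L^2}^2)$ uniformly in $\eta$. For a symmetric Markov semigroup, this inequality implies $\|e^{-t\mathcal L}\|_{L^2\to L^\infty}\le C't^{-\beta}$ for $0<t\le1$, where $C'$ and $\beta$ depend only on $C$ and $r$ \cite[Thm. 2.4.2]{Da}. Therefore
$$\|W-e^{-t\mathcal L}Iw\|_{L^\infty}\le t\|f\|_{L^\infty}+C't^{-\beta}\|W-Iw\|_{L^2}.$$
The function $e^{-t\mathcal L}Iw$ takes its values in the convex hull of the $w_i$. Letting $\eta\to0$ and then $t\to0$, we see that the values of $W$ approach this hull uniformly. In particular the modification of $f$ plays no role.

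\emph{Step 5: stability.} Suppose that, along a sequence $\eta\to0$,
$$\lambda B(W)z+\mathcal Lz=f'(W)z,\qquad\|z\|_{L^2}=1,\qquad\operatorname{Re}\lambda\ge0 .$$
We multiply by $z$, using the Hermitian extension of $\langle\cdot,\cdot\rangle$ also in $\fa$. This gives $\lambda\int\langle B(W)z,z\rangle+\fa(z)=O(1)$. The integral stays in a compact subset of the open right half-plane. The first term thus stays in a closed sector which does not contain the negative axis, so that $|\lambda|+\fa(z)\le C$.

By \eqref{e1}, $z-I\bar z\to0$ in $L^2$. Along a subsequence, $\lambda$ converges and $\bar z$ tends to a nonzero limit. Testing the equation with $I\zeta$ and using \eqref{e2}, we obtain an eigenvalue with nonnegative real part for the linearization of \eqref{net}. This is impossible if the equilibrium is stable.
\end{proof}

\subsection{From blocking sets to networks}

\noindent{\bf Proof of Prop. \ref{p2}.}
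Let $E\subset V$ be $\var$-blocking. If $d\ge3$, we consider the complete graph on $E\cup\{0\}$. If $d=n=2$, we make it planar as in graphic statics. We draw all its edges as segments in the plane of densities, add a vertex wherever two non-collinear segments meet, and join consecutive vertices on each segment. In both cases we denote the vertices by $w_0=0,w_1,\dots,w_q\in V$.

We claim that $a\equiv0$ is the only family such that
\begin{equation}\label{edge}
a_0=0,\qquad(a_i-a_j)\cdot(w_i-w_j)\ge0\ \text{ on the edges},\qquad a_i\cdot f(w_i)+\var|w_i||a_i|\le0 .
\end{equation}
Only the planar case needs a proof. Along each segment, the component of $a$ in the direction of the segment is nondecreasing. Hence $a$ is monotone on $E\cup\{0\}$, and vanishes there. This component is then zero along the whole segment. As each new vertex lies on two non-collinear segments, $a\equiv0$.

Consider the convex cone in $(\R^n)^q$ formed by the vectors
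\begin{equation}\label{cone}
\Big(m_ig_i+\sum_{j=0}^qc_{ij}(w_j-w_i)\Big)_{1\le i\le q},\qquad m_i\ge0,\quad c_{ij}=c_{ji}\ge0,\quad|g_i-f(w_i)|\le\var|w_i|,
\end{equation}
where $c$ is supported on the edges. If it were not the whole space, some nonzero $a$ would have a nonpositive scalar product with all its elements. This is exactly \eqref{edge}, so that the cone is the whole space. In particular it contains the opposite of the vector obtained when $g_i=f(w_i)$ and all masses and conductances equal $1$. Adding the two, we find that \eqref{cone} vanishes for a choice in which all masses and conductances are positive.

It remains to balance the vertex $0$. We give it the mass $1/t$ and let $w_0$ move. Its equation is
\begin{equation}\label{pin}
f(w_0)+t\sum_jc_{0j}(w_j-w_0)=0 .
\end{equation}

\emph{The case $\var=0$.} The linear map which sends $(m,c)$ to \eqref{cone} is onto, and $J$ is invertible. At $t=0$, the system formed by \eqref{pin} and $\cR_1=\dots=\cR_q=0$ is thus a submersion with respect to $(w_0,m_1,\dots,m_q,c)$. For small $t>0$, the implicit function theorem gives a regular equilibrium with values in $V$. We conclude by Lemma \ref{dom}.

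\emph{The case $\var>0$.} Changing slightly one $c_{0j}$ and the corresponding $g_j$, we may assume that $\sum_jc_{0j}w_j\neq0$. For small $t>0$, equation \eqref{pin} then has a small solution $w_0\ne0$. We set $g_0:=f(w_0)$, and we correct the other $g_i$ slightly so that \eqref{cone} still vanishes. The points $w_0,\dots,w_q$ are now distinct and nonzero, and $|g_i-f(w_i)|<2\var|w_i|$.

We modify $f$ in small balls around them, and get a smooth $g$ with
$$\|g-f\|<2\var,\qquad g(w_i)=g_i,\qquad g'(w_i)=-\mathrm{Id}.$$
Then $(w_i)$ is an equilibrium of the network with reaction term $g$. For an eigenvalue $\lambda$ with eigenvector $z$,
$$\lambda\sum_im_i\langle B(w_i)z_i,z_i\rangle=-\sum_im_i\langle z_i,z_i\rangle-\sum_{i<j}c_{ij}\langle z_i-z_j,z_i-z_j\rangle<0 .$$
The sum on the left has positive real part, so that $\operatorname{Re}\lambda<0$. Lemma \ref{dom} gives a stable pattern of $g$. \qed

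\section{Pattern analysis for the predator-prey systems}\label{s4}

\subsection{Explicit formulas}\label{s41}

For fixed $N>0$, both $P$ and $d_2p_s+d_3p_h$ are increasing functions of $p_s$. Hence \eqref{pp} has the form \eqref{sys} in $\cO=(0,\infty)^2$, with
$$W=(N,\,d_2p_s+d_3p_h),\qquad\Psi=(N/d_1,\,P),\qquad f=\Big(\frac{r_0(1-N/\kappa)N-\gamma p_h}{d_1},\ \Gamma p_h-\mu P\Big).$$
Condition \eqref{H2} holds at a coexistence equilibrium, for every $\xi\ge0$. Indeed, $f$ is analytic, so that otherwise it would be parallel to a line throughout the part of this line which lies in $\cO$. The line cannot be vertical, because $f_1$ is strictly decreasing along it. It cannot have a nonpositive slope, because $f$ is vertical and nonzero on the half-axis $N=0$. It cannot have a positive slope, because the direction of $f$ becomes horizontal at infinity along it. Thm. \ref{main} thus applies to both functional responses, whenever \eqref{H1} holds.

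Let now $\xi=0$, and set $u:=N$ and $v:=P(H+N)/(h+N)$. After a dilation of space, \eqref{pp} becomes
\begin{equation}\label{uv}
\pa_tu=\Delta u+p(u)(G(u)-v),\qquad\delta\,\pa_t(\vartheta(u)v)=\Delta v+\delta\sigma\,q(u)v,
\end{equation}
where $\delta:=d_1/d_3$, $\sigma:=\Gamma-\mu$, and
$$p(u)=\frac{\gamma u}{H+u},\quad G(u)=\frac{r_0}\gamma\Big(1-\frac u\kappa\Big)(H+u),\quad q(u)=\frac{u-N_*}{H+u},\quad\vartheta(u)=\frac{h+u}{H+u}.$$
The steady states are thus those of a Rosenzweig-MacArthur model in which $h$ is replaced by $H$. The coexistence equilibrium is $(N_*,v_*)$, with $v_*=G(N_*)$.

If $d_3\le d_2$ and $N_*>(\kappa-h)/2$, then $G'(N_*)<0$ and $\operatorname{tr}(B^{-1}J)<0$. For every $k\ge0$, the matrix $B^{-1}(J-k)$ then has a negative trace and a positive determinant. The equilibrium is linearly stable in every domain, as stated in the Introduction.

\subsection{The threshold for the Holling-type II response}

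\noindent{\bf Proof of Thm. \ref{holl}.}
(a) We use the classical multiplier $A=\big(q/p,\ (1-v_*/v)/(\delta\sigma)\big)$. Its Jacobian matrix is positive definite, and for the reaction term of \eqref{uv},
$$A\cdot f=q(u)\big(G(u)-G(N_*)\big)=\frac{r_0}{\gamma\kappa}\,\frac{(u-N_*)^2}{H+u}\,(\kappa-H-N_*-u)\le0 .$$
The integration by parts in \eqref{ibp} shows that positive steady states are constant.

(b) We choose $\bar u$ such that $\max(N_*,(\kappa-H)/2)<\bar u<\kappa-H$. Then $\bar v:=G(\bar u)>G(0)$ and $G'(\bar u)<0$. We consider two patches, with masses $m_1=1$ and $m_2=-q(\bar u)/q(0)>0$, and with conductance $\delta\sigma c$. For $\{i,j\}=\{1,2\}$, the equations are
\begin{equation}\label{2p}
\begin{aligned}
m_i\dot u_i&=m_ip(u_i)(G(u_i)-v_i)+\delta\sigma c\,(u_j-u_i),\\
\sigma^{-1}m_i\tfrac d{dt}(\vartheta(u_i)v_i)&=m_iq(u_i)v_i+c\,(v_j-v_i).
\end{aligned}
\end{equation}
They are smooth near $u_2=0$ and $\delta=0$.

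Let first $\delta=0$ and $c\to\infty$. The difference $v_1-v_2$ is a fast variable, which relaxes at a rate comparable to $c$. The reduced system is
$$\dot u_i=p(u_i)(G(u_i)-v),\qquad\tfrac d{dt}\big[(\vartheta(u_1)+m_2\vartheta(u_2))v\big]=\sigma\,(q(u_1)+m_2q(u_2))\,v .$$
It has the equilibrium $(u_1,u_2,v)=(\bar u,0,\bar v)$. One eigenvalue is $p'(0)(G(0)-\bar v)<0$. The other two are those of
$$\begin{pmatrix}pG'&-p\\ \bar v\,(\sigma q'-\vartheta'pG')/\Theta&\bar v\,\vartheta'p/\Theta\end{pmatrix},\qquad\Theta:=\vartheta(\bar u)+m_2\vartheta(0)=\frac{\bar u\,(N_*+h)}{N_*(H+\bar u)},$$
where the functions are evaluated at $\bar u$. The determinant is $\sigma p\bar vq'/\Theta>0$. The trace is $p\bar v$ times
$$\frac1{H+\bar u}-\frac1{\kappa-\bar u}+\frac{(H-h)N_*}{(H+\bar u)\,\bar u\,(N_*+h)} .$$
At $\bar u=\kappa-H$, this expression is negative exactly when \eqref{star} holds. In that case we take $\bar u$ close to $\kappa-H$.

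For a large fixed $c$, system \eqref{2p} with $\delta=0$ therefore has a nondegenerate equilibrium close to $(u_1,u_2,v_1,v_2)=(\bar u,0,\bar v,\bar v)$, with $u_2=0$. It is stable under \eqref{star}. These properties persist for small $\delta>0$, except that now
$$m_2\,p(u_2)(G(u_2)-v_2)=-\delta\sigma c\,(u_1-u_2)<0 ,$$
so that $u_2>0$. Lemma \ref{dom} gives the pattern.

Condition \eqref{star} is clear if $H\le h$. If $H>h$ and $N_*\ge(\kappa-h)/2$, then $H-h<\kappa-N_*-h\le N_*$. Hence $H(H-h)N_*<(N_*+h)N_*^2$, and \eqref{star} follows from $N_*<\kappa-H$.

(c) Here $\vartheta\equiv1$. We fix $\delta$ and let $\sigma\to0$, with $N_*$ fixed. The equilibria of \eqref{2p} depend on $\delta$ and $\sigma$ only through $\delta\sigma$. The one found above thus persists, with the same $c$, and is positive. We evaluate the coefficients below at its limit for $\sigma=0$.

Two eigenvalues tend to $p(u_1)G'(u_1)<0$ and $p'(0)(G(0)-v_2)<0$. The other two, divided by $\sigma$, tend to those of $\operatorname{diag}(1,m_2)^{-1}(S_0+S_1)$, where
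$$S_0=\begin{pmatrix}q(u_1)-c&c\\ c&m_2q(0)-c\end{pmatrix},\qquad S_1=\begin{pmatrix}q'(u_1)v_1/G'(u_1)&0\\0&0\end{pmatrix}.$$
The matrix $S_0$ has positive off-diagonal entries and the positive null vector $(v_1,v_2)$. It is therefore negative semidefinite, with kernel spanned by this vector. The nonzero entry of $S_1$ is negative, so that $S_0+S_1$ is negative definite. The equilibrium is stable for small $\sigma$, and Lemma \ref{dom} applies. \qed

\subsection{Linear versus cross diffusion}

For $\xi>0$ we do not have an explicit threshold. However, the comparison made in \cite{CDS} at the linear level has a simple nonlinear counterpart. Denote by $F_1$ and $F_2$ the right-hand sides of \eqref{pp}, seen as functions of $(N,P)$.

\begin{prop}
Let $\xi\ge0$, $\Gamma>\mu$ and $d_3\le d_2$. Suppose that $a(N)F_1+b(P)F_2\le0$ on $(0,\infty)^2$, where $a$ and $b$ are $C^1$ functions with positive derivatives. Then \eqref{pp} has no positive pattern.
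\end{prop}

The assumption is the usual one for excluding patterns under all linear diffusions.

\begin{proof}
Since $p_h=(F_2+\mu P)/\Gamma$, we have
$$W_2=d_2p_s+d_3p_h=D_PP-\frac{d_2-d_3}\Gamma\,F_2,\qquad D_P:=d_2-(d_2-d_3)\frac\mu\Gamma>0 .$$
Hence $b(W_2/D_P)F_2\le b(P)F_2$. We integrate by parts as in \eqref{ibp}, with $A=(d_1a(W_1),\,b(W_2/D_P))$.
\end{proof}

\section{Concluding remarks}

Outside a borderline case, Thm. \ref{main} reduces the existence of patterns in some habitat to a problem in the space of densities, in which no partial differential equation remains. Each of the two answers has a finite certificate. One is a polynomial multiplier. The other is a $0$-blocking set, which is recognized by linear programming.

Both certificates are unchanged when $f$ is multiplied by a positive function. The answer thus depends only on the oriented phase portrait of $f$, that is, of $D^{-1}F$ in the case of linear diffusion. For two species, it is also the same in all space dimensions $d\ge2$.

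The result has limits. It does not decide whether a reaction term in $\pa\mathcal M_K$ has patterns. The pattern given by (b) may be unstable, and the perturbation in (c) is small in size but not in its derivatives. The domains which we construct are not convex, and we do not know an analogous criterion for convex domains. Finally, a multiplier excludes stationary patterns only, and says nothing about oscillations.

\end{document}
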